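\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Minimal vectors over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A totally real number field $K$ is of $E$-type if no positive definite $\Z$-lattice acquires new minimal vectors, for the trace form, when scalars are extended to the integers of $K$. Kitaoka proved that this holds if $K$ is abelian or has degree at most $43$. We show that it does not hold for all totally real fields, and give an explicit metabelian counterexample. We also show that it does hold in every degree up to $196$, and that the largest factor by which the minimum of a lattice of rank $n$ can drop has order exactly $n$.
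\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

If $\alpha$ is a nonzero totally real algebraic integer, then the mean of the conjugates of $\alpha^{2}$ is at least $1$, with equality only for $\alpha = \pm 1$. Refinements of this fact go back to Schur \cite{Schur} and Siegel \cite{Siegel}. It says that the quadratic form $x^{2}$ has the same minimum and the same minimal vectors over every totally real field as it has over $\Q$. This paper concerns the corresponding statement for forms in several variables.

By a \emph{lattice} we mean a free $\Z$-module $L$ of finite positive rank with a positive definite quadratic form $Q : L \to \Q$. Let $\mu(L)$ be the least value of $Q$ on the nonzero vectors. If $K$ is a totally real field of degree $d$ with ring of integers $\OK$, then $Q$ extends to a $K$-valued form on $L \otimes \OK$, and we set
\[
  \|x\|^{2} = \frac{1}{d} \Tr_{K/\Q}\, Q(x), \qquad
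  \mu_{K}(L) = \min \{ \|x\|^{2} : x \in L \otimes \OK,\ x \neq 0 \}.
\]
Clearly $\mu_{K}(L) \leq \mu(L)$. The field $K$ is \emph{of $E$-type} if, for every lattice $L$, all vectors attaining $\mu_{K}(L)$ lie in $L$.

The notion comes from the work of Kitaoka (see \cite{Kit2} and Chapter 7 of \cite{KitBook}). He calls a lattice $M$ of $E$-type if, for every $L$, each minimal vector of $L \otimes M$ is a pure tensor. Our condition on $K$ says exactly that $\OK$, with the form $\Tr(\alpha^{2})$, is such a lattice. Kitaoka used this property to show that isometries between lattices over $\OK$ descend to $\Z$. It also enters the work of Kala and Yatsyna \cite{KY} on universal quadratic forms with rational coefficients.

Kitaoka proved that every lattice of rank at most $43$ is of $E$-type, so the same is true of every totally real field of degree at most $43$. He also established the property for real abelian fields of any degree. In the other direction, Steinberg showed that there are lattices not of $E$-type in every rank $n \geq 292$ (see \S 9 of Chapter II of \cite{MH}). These are produced by the mass formula, and there is no reason for them to be rings of integers.

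These results leave open whether every totally real field is of $E$-type, and we know of no earlier counterexample. Our first theorem settles the question. Recall that the root discriminant of a field of degree $d$ and discriminant $D$ is $|D|^{1/d}$.

\begin{thm}
\label{counter}
Let $K$ be a totally real field of degree $d$ and root discriminant $\delta$. There is a lattice $L$ of rank $d$ with $\mu(L) \geq d/\delta^{2}$, and a vector $x \in L \otimes \OK$ with $Q(x) = 1$. Hence $K$ is not of $E$-type if $d > \delta^{2}$. In particular, the Hilbert class field of
\[
  \Q\left(\cos \frac{2 \pi}{41},\ \sqrt{83 \cdot 163}\right)
\]
is a totally real field that is not of $E$-type.
\end{thm}

\begin{rem}
This Hilbert class field is Galois over $\Q$ with metabelian Galois group. So Kitaoka's theorem on abelian fields already fails for solvable fields of derived length two.
\end{rem}

We next ask how early, and how badly, the property can fail. Let
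\[
  c(n) = \sup \frac{\mu(L)}{\mu_{K}(L)},
\]
where $L$ runs over all lattices of rank $n$ and $K$ over all totally real number fields.

\begin{thm}
\label{range}
\begin{enumerate}
\item Let $L$ be a lattice and $K$ a totally real field. If the rank of $L$ or the degree of $K$ is at most $196$, then every vector attaining $\mu_{K}(L)$ lies in $L$. In particular, every totally real field of degree at most $196$ is of $E$-type.
\item For all $n \geq 196$,
\[
  \frac{n}{2.25 \cdot 10^{6}} \leq c(n) \leq \frac{n}{196}.
\]
\end{enumerate}
\end{thm}

The vector $x$ in Theorem~\ref{counter} is the identity tensor in the product of a lattice with its dual, as in Steinberg's argument. We take $L$ to be the inverse different of $K$. That fields of small root discriminant give lattices of large minimum is familiar from the theory of sphere packings (see \cite{LT}).

For the positive results, define the \emph{rank} of $x \in L \otimes \OK$ to be its rank as a tensor over $\Q$. Part (1) of Theorem~\ref{range} and the upper bound in part (2) follow from the next inequality.

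\begin{thm}
\label{rankbound}
If $x \in L \otimes \OK$ has rank $r \geq 2$, then
\[
  \|x\|^{2} > \min\left(1, \frac{196}{r}\right) \mu(L).
\]
\end{thm}

Following Kitaoka, we bound $\|x\|^{2}$ from below in terms of the determinants of a rank $r$ sublattice of $L$ and a rank $r$ sublattice of $\OK$. Kitaoka estimates both with Hermite's constant. For the second lattice, this uses only that any two elements of $\OK$ are far apart. We use instead that the discriminant of any $m$ distinct elements is a nonzero algebraic integer. By an inequality of Schur, this limits the number of lattice points in a ball of a fixed radius, however large $r$ and $d$ may be. Averaging over the center of the ball then bounds the determinant.

\begin{rem}
For the full lattice $\OK$, arguments of this kind are the classical way of bounding discriminants by the geometry of numbers (see \cite{Bl2} and \cite{Rogers}). What we need is that they apply to a sublattice of any rank, with no dependence on the field.
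\end{rem}

Section~\ref{prelim} states the classical results that we use. Section~\ref{lemmas} contains two lemmas on sublattices of $\OK$ and one on class numbers. The three theorems are proved in Section~\ref{mainsec}, and Section~\ref{finalsec} describes what remains unknown.

\section{Background}
\label{prelim}

For a lattice $L$, let $B$ be the symmetric bilinear form with $B(x,x) = Q(x)$, and let $\det L$ be the determinant of its Gram matrix on a basis. Hermite's constant $\gamma_{r}$ is the least number such that $\mu(L) \leq \gamma_{r} (\det L)^{1/r}$ for all lattices of rank $r$. Blichfeldt \cite{Bl1} proved that
\begin{equation}
\label{blich}
  \gamma_{r} \leq \frac{2}{\pi} \Gamma\left(2 + \frac{r}{2}\right)^{2/r}.
\end{equation}
We will combine this with Stirling's bound
\begin{equation}
\label{stirling}
  \Gamma(k+1) \leq \sqrt{2 \pi k} \left(\frac{k}{e}\right)^{k} e^{1/(12k)},
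\end{equation}
which holds for all real $k > 0$.

If $A$ and $C$ are positive definite real symmetric $r \times r$ matrices, then the eigenvalues of $AC$ are positive. The inequality of arithmetic and geometric means therefore gives
\begin{equation}
\label{traceineq}
  {\rm tr}(AC) \geq r (\det A \det C)^{1/r}.
\end{equation}

For $m \geq 2$ put $H_{m} = \prod_{j=1}^{m} j^{j}$. Schur \cite{Schur} proved that all real numbers $t_{1}, \ldots, t_{m}$ satisfy
\begin{equation}
\label{schur}
  \prod_{i < j} (t_{i} - t_{j})^{2} \leq
  H_{m} \left(\frac{t_{1}^{2} + \cdots + t_{m}^{2}}{m(m-1)}\right)^{m(m-1)/2}.
\end{equation}

Let $K$ be totally real, with embeddings $\sigma_{1}, \ldots, \sigma_{d}$. We use these to regard $\OK$ as a subset of $\R^{d}$, and we give $\R^{d}$ the norm
\[
  \|z\|^{2} = \frac{1}{d} \sum_{a=1}^{d} z_{a}^{2}.
\]
Determinants of sublattices of $\OK$ always refer to this norm. If $\alpha \in \OK$ is nonzero, then
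\begin{equation}
\label{amgm}
  \|\alpha\|^{2} \geq |N_{K/\Q}(\alpha)|^{2/d} \geq 1,
\end{equation}
and $\|\alpha\| = 1$ only when $\alpha = \pm 1$. The dual of $\OK$ under the pairing $\Tr(\alpha \beta)$ is the inverse different $\mathfrak{d}^{-1}$, a fractional ideal of norm $\delta^{-d}$.

An extension of a totally real field that is unramified at all places, finite and infinite, is totally real and has the same root discriminant. This applies to the Hilbert class field of $F$, whose degree over $F$ is the class number $h(F)$. If $F/F_{0}$ is a quadratic extension in which exactly $t$ places of $F_{0}$ ramify, and $U$ is the unit group of $F_{0}$, then Chevalley's formula (see \cite{Lem}) says that the number of ideal classes of $F$ fixed by ${\rm Gal}(F/F_{0})$ is
\begin{equation}
\label{chevalley}
  \frac{2^{t-1} h(F_{0})}{[U : U \cap N_{F/F_{0}} F^{\times}]}.
\end{equation}

Finally, Martinet \cite{Martinet} found a totally real quartic field of root discriminant less than $1059$ with an infinite tower of totally real unramified $2$-extensions. A finite $2$-group has subgroups of every index dividing its order. Hence for every $j \geq 2$ there is a totally real field of degree $2^{j}$ and root discriminant less than $1059$.

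\section{Preliminary results}
\label{lemmas}

For $m \geq 2$ define
\[
  \rho_{m} = (m-1) H_{m}^{-2/(m(m-1))}.
\]
The first lemma shows that totally real integers cannot crowd into a ball of radius $\sqrt{\rho_{m}}$.

\begin{lem}
\label{crowd}
\begin{enumerate}
\item Let $K$ be totally real of degree $d$, and let $z \in \R^{d}$. At most $m-1$ elements $\alpha \in \OK$ satisfy $\|\alpha - z\|^{2} < \rho_{m}$.
\item We have $\rho_{2} = 1/4$, $\rho_{3} > 0.4$ and $\rho_{1001} > 1.625$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha_{1}, \ldots, \alpha_{m} \in \OK$ be distinct, and put $\Delta = \prod_{i<j} (\alpha_{i} - \alpha_{j})^{2}$. This is a totally positive algebraic integer, so $\prod_{a} \sigma_{a}(\Delta) \geq 1$. Apply \eqref{schur} with $t_{i} = \sigma_{a}(\alpha_{i}) - z_{a}$. The differences $t_{i} - t_{j}$ do not involve $z_{a}$, and we obtain
\[
  \frac{1}{m} \sum_{i=1}^{m} (\sigma_{a}(\alpha_{i}) - z_{a})^{2}
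  \geq \rho_{m}\, \sigma_{a}(\Delta)^{2/(m(m-1))}.
\]
Now average over $a$. The numbers $\sigma_{a}(\Delta)^{2/(m(m-1))}$ have product at least $1$, and hence mean at least $1$. Therefore
\[
  \frac{1}{m} \sum_{i=1}^{m} \|\alpha_{i} - z\|^{2} \geq \rho_{m},
\]
which proves the first statement.

For the second, $H_{2} = 4$ gives $\rho_{2} = 1/4$, and $H_{3} = 108 < 5^{3}$ gives $\rho_{3} > 2/5$. Since $t \log t$ is convex,
\[
  \log H_{m} \leq \int_{3/2}^{m+1/2} t \log t \, dt
  < \frac{(m+\frac{1}{2})^{2}}{2} \left(\log\left(m + \tfrac{1}{2}\right) - \frac{1}{2}\right) + 0.11.
\]
For $m = 1001$ this yields
\[
  \frac{2 \log H_{m}}{m(m-1)} < 1.002001 \cdot 6.40926 + 10^{-6} < 6.4221.
\]
As $\log 1000 > 6.9077$, we get $\log \rho_{1001} > 0.4856 > \log 1.625$.
\end{proof}

We now convert this into a bound on determinants.

\begin{lem}
\label{detbound}
Let $K$ be totally real, let $M \subseteq \OK$ be a subgroup of rank $r \geq 1$, and put $k = r/2$. For every $m \geq 2$,
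\[
  (\det M)^{1/r} \geq \frac{\pi \rho_{m}}{\left((m-1) \Gamma(k+1)\right)^{1/k}}.
\]
\end{lem}
\begin{proof}
Let $V \subseteq \R^{d}$ be the real span of $M$, with the Euclidean measure defined by $\| \cdot \|$. Since $\OK$ is discrete in $\R^{d}$, the space $V$ has dimension $r$, and $V/M$ has volume $\sqrt{\det M}$. For $z \in V$ let $f(z)$ be the number of $\alpha \in M$ with $\|\alpha - z\|^{2} < \rho_{m}$. The integral of $f$ over $V/M$ unfolds to the volume of an $r$-dimensional ball of radius $\sqrt{\rho_{m}}$. By Lemma~\ref{crowd} we have $f \leq m-1$, and so
\[
  \frac{(\pi \rho_{m})^{k}}{\Gamma(k+1)} = \int_{V/M} f(z) \, dz
  \leq (m-1) \sqrt{\det M}.
\]
Raising both sides to the power $1/k$ gives the result.
\end{proof}

The last lemma provides the explicit field in Theorem~\ref{counter}.

\begin{lem}
\label{classfield}
Let $F = \Q(\cos(2\pi/41), \sqrt{83 \cdot 163})$. The Hilbert class field of $F$ is totally real, and its degree $d$ and root discriminant $\delta$ satisfy $d > \delta^{2}$.
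\end{lem}
\begin{proof}
The field $F_{0} = \Q(\cos(2 \pi/41))$ has degree $20$ and discriminant $41^{19}$. Since $83 \cdot 163 = 13529 \equiv 1 \pmod{4}$, the field $\Q(\sqrt{13529})$ has discriminant $13529$. The two discriminants are coprime, so $F$ is a totally real field of degree $40$ and discriminant $41^{38} \cdot 13529^{20}$. Its Hilbert class field is totally real with the same root discriminant. Using $41^{1/10} > 1.4$, we find
\[
  \delta^{2} = 41^{19/10} \cdot 13529 < \frac{41^{2} \cdot 13529}{1.4} < 1.63 \cdot 10^{7}.
\]

We have $83 \equiv 1$ and $163 \equiv -1 \pmod{41}$, so both primes split completely in $F_{0}$. The $40$ primes of $F_{0}$ above them are exactly the places that ramify in $F$. Every square in the unit group $U$ of $F_{0}$ is a norm from $F$, and $[U : U^{2}] = 2^{20}$. Thus \eqref{chevalley} gives $h(F) \geq 2^{39}/2^{20} = 2^{19}$, and
\[
  d = 40\, h(F) \geq 40 \cdot 2^{19} > 2 \cdot 10^{7}. \qedhere
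\]
\end{proof}

\section{Proof of Theorems~\ref{counter}, \ref{range} and \ref{rankbound}}
\label{mainsec}

Theorems~\ref{counter} and \ref{rankbound} are independent of one another. We prove them first, and then combine them to obtain Theorem~\ref{range}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $L$ be the $\Z$-module $\mathfrak{d}^{-1}$ with the form $Q(y) = \Tr(y^{2})$. This is a lattice of rank $d$. A nonzero $y \in \mathfrak{d}^{-1}$ has $|N_{K/\Q}(y)| \geq \delta^{-d}$, and so
\[
  Q(y) = \sum_{a=1}^{d} \sigma_{a}(y)^{2} \geq d\, |N_{K/\Q}(y)|^{2/d}
  \geq \frac{d}{\delta^{2}}.
\]
Hence $\mu(L) \geq d/\delta^{2}$.

Let $\omega_{1}, \ldots, \omega_{d}$ be a $\Z$-basis of $\OK$, and let $e_{1}, \ldots, e_{d}$ be the dual basis of $L$. Let $S$ be the invertible matrix whose $(a,i)$ entry is $\sigma_{a}(\omega_{i})$. The matrix $(\Tr(\omega_{i} \omega_{j}))$ equals $S^{T} S$, so the Gram matrix $(B(e_{i},e_{j}))$ of the dual basis equals $(S^{T} S)^{-1}$. Put
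\[
  x = \sum_{i=1}^{d} e_{i} \otimes \omega_{i} \in L \otimes_{\Z} \OK.
\]
Then $Q(x) = \sum_{i,j} B(e_{i},e_{j}) \omega_{i} \omega_{j}$. The coefficients $B(e_{i},e_{j})$ are rational, so $\sigma_{a}(Q(x))$ is the $a$th diagonal entry of
\[
  S (S^{T} S)^{-1} S^{T} = I.
\]
Thus $Q(x) = 1$.

If $d > \delta^{2}$, it follows that $\mu_{K}(L) \leq 1 < \mu(L)$. No vector attaining $\mu_{K}(L)$ can then lie in $L$, and $K$ is not of $E$-type. The last assertion follows from Lemma~\ref{classfield}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankbound}]
Putting the coefficient matrix of $x$ into Smith normal form, we may write
\[
  x = \sum_{i=1}^{r} e_{i} \otimes \alpha_{i},
\]
where $e_{1}, \ldots, e_{r} \in L$ and $\alpha_{1}, \ldots, \alpha_{r} \in \OK$ are each linearly independent over $\Q$. Let
\[
  A = \left(B(e_{i},e_{j})\right), \qquad
  C = \left(\tfrac{1}{d} \Tr(\alpha_{i} \alpha_{j})\right).
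\]
Both matrices are positive definite, and $\|x\|^{2} = {\rm tr}(AC)$.

Put $k = r/2$. The lattice spanned by the $e_{i}$ has minimum at least $\mu(L)$, so \eqref{blich} gives
\[
  (\det A)^{1/r} \geq \frac{\pi \mu(L)}{2\, \Gamma(k+2)^{1/k}}.
\]
Lemma~\ref{detbound}, applied to the span of the $\alpha_{i}$, bounds $(\det C)^{1/r}$. Substituting both bounds in \eqref{traceineq}, we get
\[
  \frac{\|x\|^{2}}{\mu(L)} \geq
  \frac{\pi^{2} \rho_{m} k}{\left((m-1)(k+1) \Gamma(k+1)^{2}\right)^{1/k}}
\]
for every $m \geq 2$. By \eqref{stirling} and $\pi^{2} e^{2} > 72.9$, this implies
\begin{equation}
\label{master}
  \frac{\|x\|^{2}}{\mu(L)} > \frac{72.9\, \rho_{m}}{k\, b_{m}(k)^{1/k}},
  \qquad b_{m}(k) = 2 \pi (m-1) k (k+1) e^{1/(6k)}.
\end{equation}
We choose $m$ according to the size of $r$, and take the values of $\rho_{m}$ from Lemma~\ref{crowd}. For $s > 0$ the function $k e^{s/k}$ decreases for $k < s$ and increases for $k > s$, so its maximum on an interval occurs at an endpoint.

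{\bf Case 1}: $r = 2$. Take $m = 2$. The numerator in \eqref{master} exceeds $18$, and the denominator is $4 \pi e^{1/6} < 15$.

{\bf Case 2}: $3 \leq r \leq 14$. Take $m = 3$, so that the numerator exceeds $29$. For $k > 0$ we have
\[
  k(k+1) \leq 1 + k + \frac{k^{2}}{2} + \frac{k^{3}}{6} \leq e^{k}.
\]
Hence $b_{3}(k) \leq 4 \pi e^{1/6} e^{k} < e^{k + 2.7}$, and the denominator is less than $k e^{1 + 2.7/k}$. This is less than $24.7$ at $k = 3/2$ and less than $28.1$ at $k = 7$.

{\bf Case 3}: $14 \leq r \leq 196$. Take $m = 1001$, so that the numerator exceeds $118$. Here
\[
  b_{1001}(k) \leq 2000 \pi \cdot 98 \cdot 99 \cdot e^{1/42} < 6.3 \cdot 10^{7} < e^{18}.
\]
The denominator is therefore less than $k e^{18/k}$. This is less than $92$ at $k = 7$ and less than $117.8$ at $k = 98$.

In each of these three cases, \eqref{master} gives $\|x\|^{2} > \mu(L)$.

{\bf Case 4}: $r \geq 196$. Take $m = 1001$ again. For $k \geq 98$ we have
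\[
  k \frac{d}{dk} \log b_{1001}(k) < 2 < \log b_{1001}(k),
\]
so $b_{1001}(k)^{1/k}$ is decreasing. By Case 3, its value at $k = 98$ is less than $118/98$. Thus \eqref{master} gives
\[
  \frac{\|x\|^{2}}{\mu(L)} > \frac{98}{k} = \frac{196}{r}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Let $L$ have rank $n$ and $K$ degree $d$. A nonzero $x \in L \otimes \OK$ has rank $r \leq \min(n,d)$. If $r = 1$, then $x = e \otimes \alpha$ with $e \in L$ and $\alpha \in \OK$, and \eqref{amgm} gives
\begin{equation}
\label{rankone}
  \|x\|^{2} = Q(e) \|\alpha\|^{2} \geq \mu(L).
\end{equation}
Equality forces $\alpha = \pm 1$, and hence $x \in L$.

Suppose that $\min(n,d) \leq 196$ and that $x$ attains $\mu_{K}(L)$. Then $\|x\|^{2} \leq \mu(L)$, so $r = 1$ by Theorem~\ref{rankbound}. Equality must hold in \eqref{rankone}, and so $x \in L$. This proves part (1).

Now let $n \geq 196$. Theorem~\ref{rankbound} and \eqref{rankone} show that every nonzero $x$ satisfies $\|x\|^{2} \geq 196\, \mu(L)/n$. Hence $c(n) \leq n/196$.

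For the lower bound, choose $j$ with $2^{j} \leq n < 2^{j+1}$, and let $K$ be a field of degree $2^{j}$ in Martinet's tower. Theorem~\ref{counter} gives a lattice $L_{0}$ of rank $2^{j}$ with $\mu_{K}(L_{0}) \leq 1$ and
\[
  \mu(L_{0}) \geq \frac{2^{j}}{1059^{2}} > \frac{n}{2 \cdot 1059^{2}}
  > \frac{n}{2.25 \cdot 10^{6}}.
\]
Let $L$ be the orthogonal sum of $L_{0}$ and $n - 2^{j}$ lattices of rank one and minimum $\mu(L_{0})$. Then $L$ has rank $n$, $\mu(L) = \mu(L_{0})$, and $\mu_{K}(L) \leq 1$. This proves part (2).
\end{proof}

\section{Final remarks}
\label{finalsec}

The ratio $\mu(L)/\mu_{K}(L)$ is unchanged when $Q$ is scaled, so the lattices in Theorem~\ref{counter} can be made integral without affecting the drop in the minimum. Also, $\|x\|$ is unchanged when $K$ is enlarged. Thus every totally real field containing one of our examples again fails to be of $E$-type.

We have not determined the least degree $d_{0}$ of a totally real field that is not of $E$-type. Since $2^{21} > 1059^{2}$, Theorem~\ref{counter} applies to the fields of degree $2^{21}$ in Martinet's tower. Together with Theorem~\ref{range}, this gives
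\[
  197 \leq d_{0} \leq 2^{21}.
\]
The same bounds hold for the least rank of a lattice whose minimum drops over some totally real field.

The number $196$ is not the exact limit of our estimates, but a better choice of $m$ cannot raise it very far. The numbers $\rho_{m}$ tend to $\sqrt{e}$, and even with $\sqrt{e}$ in place of $\rho_{m}$ and $1$ in place of $b_{m}(k)$, the right side of \eqref{master} is less than $1$ for $r \geq 241$. A substantially larger range would need a stronger form of Lemma~\ref{detbound}. The analytic discriminant bounds surveyed in \cite{Odlyzko} provide one when $M$ has full rank and $d$ is large, but we do not know whether they have an analogue for sublattices of small rank.

\begin{thebibliography}{99}

\bibitem{Bl1}
H.~F. Blichfeldt, \emph{The minimum value of quadratic forms, and the closest packing of spheres}, Math. Ann. \textbf{101} (1929), 605--608.

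\bibitem{Bl2}
H.~F. Blichfeldt, \emph{Note on the minimum value of the discriminant of an algebraic field}, Monatsh. Math. Phys. \textbf{48} (1939), 531--533.

\bibitem{KY}
V.~Kala and P.~Yatsyna, \emph{Lifting problem for universal quadratic forms}, Adv. Math. \textbf{377} (2021), 107497.

\bibitem{Kit2}
Y.~Kitaoka, \emph{Scalar extension of quadratic lattices II}, Nagoya Math. J. \textbf{67} (1977), 159--164.

\bibitem{KitBook}
Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Tracts in Mathematics, vol. 106, Cambridge University Press, 1993.

\bibitem{Lem}
F.~Lemmermeyer, \emph{The ambiguous class number formula revisited}, J. Ramanujan Math. Soc. \textbf{28} (2013), 415--421.

\bibitem{LT}
S.~N. Litsyn and M.~A. Tsfasman, \emph{Constructive high-dimensional sphere packings}, Duke Math. J. \textbf{54} (1987), 147--161.

\bibitem{Martinet}
J.~Martinet, \emph{Tours de corps de classes et estimations de discriminants}, Invent. Math. \textbf{44} (1978), 65--73.

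\bibitem{MH}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer-Verlag, 1973.

\bibitem{Odlyzko}
A.~M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem{Rogers}
C.~A. Rogers, \emph{The product of $n$ real homogeneous linear forms}, Acta Math. \textbf{82} (1950), 185--208.

\bibitem{Schur}
I.~Schur, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{1} (1918), 377--402.

\bibitem{Siegel}
C.~L. Siegel, \emph{The trace of totally positive and real algebraic integers}, Ann. of Math. (2) \textbf{46} (1945), 302--312.

\end{thebibliography}

\end{document}
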